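\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheoremstyle{result}{\medskipamount}{\medskipamount}{\slshape}{}%
  {\bfseries}{.}{.5em}{{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{comment}{\medskipamount}{\medskipamount}{\upshape}{}%
  {\bfseries}{.}{.5em}{{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{para}{\medskipamount}{\medskipamount}{\upshape}{}%
  {\upshape}{}{.5em}{\thmnumber{(#2)}}

\theoremstyle{result}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{comment}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{para}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
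\DeclareMathOperator{\Gid}{Gid}
\DeclareMathOperator{\Gfd}{Gfd}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Cy}{\mathrm{Z}}
\newcommand{\Ltp}{\otimes_R^{\mathbf{L}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The transfer theorem for Gorenstein dimensions]{A short proof of
  the transfer theorem\\ for Gorenstein dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  By a theorem of Christensen and Sather-Wagstaff, the Gorenstein
  injective and Gorenstein flat dimensions do not increase along a
  local homomorphism of finite flat dimension, and they are preserved
  along a flat one. We give a short proof of this theorem and of its
  extension to non-local rings and complexes. Descent is obtained by
  applying $\Hom_R(S,-)$ to a single complex of injective modules. The
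  argument needs no bound on Krull dimensions, and for the Gorenstein
  injective dimension it covers unbounded complexes as well.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent To bound the Gorenstein injective dimension, $\Gid$, or the
Gorenstein flat dimension, $\Gfd$, of a module, one has to produce a
totally acyclic complex. Given a flat ring homomorphism $R\to S$,
there are evident ways to carry such a complex from $R$ to $S$, but
not back. Christensen and Sather-Wagstaff~\cite{CSW} showed that the
dimensions nevertheless descend along faithfully flat maps. Applied to
the completion of a local ring, their result characterizes finiteness
of $\Gid$ without reference to Gorenstein injective resolutions. The
purpose of this note is to give a simpler proof of it, in the
following form.

\begin{thmA}
  Let $\varphi\colon R\to S$ be a homomorphism of commutative
  noetherian rings that makes $S$ an $R$-module of finite flat
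  dimension. If $M$ is an $R$-complex with bounded homology, then
  \[
    \Gid_S \RHom_R(S,M) \le \Gid_R M \quad\text{and}\quad
    \Gfd_S (S\Ltp M) \le \Gfd_R M .
  \]
  Both are equalities when $\varphi$ is faithfully flat, for instance
  when it is flat and local.
\end{thmA}

\noindent This statement contains Theorems A, (1.7), and (1.8) of
\cite{CSW}. There the injective half carries the extra assumption that
$R$, and for the equality also $S$, has finite Krull dimension.

The proof of descent in \cite{CSW} has three stages. First, $M$ is
replaced by a high cosyzygy, which is cotorsion by theorems of Raynaud
and Gruson~\cite{RG} and Jensen~\cite{J}. Next, a descent theorem for
cotorsion modules, adapted from Esmkhani and Tousi~\cite{ET1,ET2},
shows that $\Gid_R M$ is finite. Finally, the value is computed from a
formula in terms of Ext. The flat half takes a parallel argument.
Christensen, K\"oksal, and Liang~\cite{CKL} refined this method and
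relaxed the hypotheses. They write out the middle stage in
\cite[thm.~4.5]{CKL}; it is an induction over kernels of injective
precovers. At each step one checks that the precover is surjective,
and that its kernel is cotorsion, is Ext-orthogonal to the injective
modules, and becomes Gorenstein injective over $S$.

We keep the precovers, but we prove nothing about their kernels. Fix
an integer $n$, cut an injective resolution of $M$ at degree $n$, and
continue it to the left by injective precovers, surjective or not.
Call the result $T$. If $\varphi$ is flat and $\RHom_R(S,M)$ has
Gorenstein injective dimension at most $n$, then adjunction and the
comparison of resolutions show that $\Hom_R(S,T)$ is homotopy
equivalent to a totally acyclic complex. So it only remains to descend
total acyclicity of a complex that is already defined over $R$, and
that is done in Section~\ref{sec:tac}.

This yields the bound $\Gid_R M\le n$ in one step. Cotorsion modules,
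the theorems of Raynaud--Gruson and Jensen, and the Ext formula all
drop out. As no hypothesis on Krull dimension is left, the flat half
follows in full from the injective half by passing to character
modules. From the theory of Gorenstein dimensions we quote only two
standard facts, \eqref{eq:gid} and \eqref{eq:dual}, and neither
involves a change of rings.

\section{Totally acyclic complexes under change of rings}
\label{sec:tac}

\noindent The rings $R$ and $S$ are commutative and noetherian.
Complexes are indexed cohomologically, and $\Cy^i(X)$ denotes the
kernel of $\partial\colon X^i\to X^{i+1}$.

\begin{ipg}
  A complex $X$ of injective $R$-modules is \emph{totally acyclic} if
  $X$ and all the complexes $\Hom_R(E,X)$, with $E$ an injective
  module, are acyclic. This property is invariant under homotopy
  equivalence. The cycle modules of totally acyclic complexes are the
  \emph{Gorenstein injective} modules.

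  A complex $I$ of injective modules is \emph{semi-injective} if
  $\Hom_R(-,I)$ preserves acyclicity. Every complex $M$ has a
  \emph{semi-injective resolution}, that is, a quasiisomorphism to
  such a complex. When $M$ has bounded homology, an ordinary injective
  resolution will do.
\end{ipg}

We begin with two known facts about flat modules, and we include
direct proofs. The first is due to
\v{S}\v{t}ov\'{\i}\v{c}ek~\cite{St}, over any ring. The proof given
here for noetherian rings combines two observations from the study of
complexes of injective modules, by Krause \cite[lem.~2.1]{K} and
Neeman \cite[sec.~9]{N2}.

\begin{lem}
  \label{lem:flat}
  If $F$ is a flat $R$-module and $X$ is a complex of injective
  $R$-modules, then $\Hom_R(F,X)\simeq\RHom_R(F,X)$.
\end{lem}

\begin{proof}[\bf Proof]
  Let $A=(\cdots\to P^{-1}\to P^0\to F\to 0)$ be an augmented free
  resolution. We must show that $Y=\Hom_R(A,X)$ is acyclic. Let
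  $R\to I$ be an injective resolution. Its cone is acyclic and
  bounded on the left, so every morphism from the cone to a complex of
  injective modules is null-homotopic. As $Y$ is such a complex, it
  is quasiisomorphic to $\Hom_R(I,Y)\cong\Hom_R(I\otimes_R A,X)$. It is,
  therefore, enough to show that $C=I\otimes_R A$ is contractible.

  Since $R$ is noetherian and $A$ consists of flat modules, $C$
  consists of injective modules, and for each ideal $\fa$ one has
  \[
    \Hom_R(R/\fa,C)\cong\Hom_R(R/\fa,I)\otimes_R A .
  \]
  The right-hand side is acyclic, because $A$ is an acyclic complex of
  flat modules that is bounded on the right. Taking $\fa=0$, one sees
  that $C$ is acyclic. For arbitrary $\fa$ one then gets
  $\Ext_R^1(R/\fa,\Cy^i(C))\cong\HH^{i+1}(\Hom_R(R/\fa,C))=0$. By
  Baer's criterion each $\Cy^i(C)$ is injective, so $C$ is
  contractible.
\end{proof}

The second fact is recorded by Christensen and Iyengar
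\cite[cor.~3.1]{CI}; it follows by noetherian induction, in the manner
of Neeman~\cite{N1}. Shaul~\cite{Sh} has recently used results of the
same kind to descend semi-injectivity.

\begin{lem}
  \label{lem:faithful}
  Let $F$ be a faithfully flat $R$-module and $X$ an $R$-complex. If
  $\RHom_R(F,X)$ is acyclic, then so is $X$.
\end{lem}

\begin{proof}[\bf Proof]
  We may take $X$ to be semi-injective. Suppose that it is not
  acyclic, and choose an ideal $\p$ maximal with the property that
  $Y=\Hom_R(R/\p,X)$ is not acyclic. Then $\p$ is prime, since $R/\p$
  has a finite filtration with quotients $R/\q$ for primes
  $\q\supseteq\p$. For $x\notin\p$ the exact sequence
  \[
    0\to R/\p\xrightarrow{\;x\;}R/\p\to R/(\p+Rx)\to 0
  \]
  shows that $x$ acts bijectively on $\HH(Y)$. Thus $Y$ is
  quasiisomorphic to $Y_\p$. This is a non-acyclic complex of vector
  spaces over $k=R_\p/\p R_\p$, so it has a shift of $k$ as a direct
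  summand. The complex
  $\RHom_R(F,Y)\simeq\RHom_R(R/\p,\RHom_R(F,X))$ is acyclic, whence
  $\Hom_R(F,k)=0$. This contradicts $k\otimes_R F\ne0$.
\end{proof}

\begin{ipg}
  Given a homomorphism $R\to S$ and an $R$-complex $X$, write $X'$ for
  the $S$-complex $\Hom_R(S,X)$. For every $S$-complex $L$, adjunction
  gives
  \begin{equation}
    \label{eq:adj}
    \Hom_S(L,X')\cong\Hom_R(L,X).
  \end{equation}
  Hence $(-)'$ takes injective modules to injective modules and
  semi-injective complexes to semi-injective complexes.
\end{ipg}

Part (a) below is the usual ascent argument; see \cite{CH} and
\cite[lem.~3.4]{CKL}. The splitting used in part (b) is an idea from
\cite[lem.~(1.2)]{CSW}. For a counterpart about complexes of flat
modules, see \cite{CEI}.

\begin{prp}
  \label{prp:tac}
  Let $R\to S$ be a ring homomorphism and $X$ a complex of injective
  $R$-modules.
  \begin{enumerate}
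  \item[\upshape(a)] If $S$ has finite flat dimension over $R$ and $X$
    is totally acyclic, then $X'$ is totally acyclic over $S$.
  \item[\upshape(b)] If $S$ is faithfully flat over $R$ and $X'$ is
    totally acyclic over $S$, then $X$ is totally acyclic.
  \end{enumerate}
\end{prp}

\begin{proof}[\bf Proof]
  (a) Consider the class of $R$-modules $N$ with $\Hom_R(N,X)$
  acyclic. It contains the injective modules and, by
  Lemma~(\ref{lem:flat}), the flat modules. If it contains two terms
  of a short exact sequence, then it contains the third. It therefore
  contains $S$, so $X'$ is acyclic. It also contains each injective
  $S$-module $J$, because the isomorphisms
  $\Ext_R^i(-,J)\cong\Hom_S(\Tor^R_i(S,-),J)$ show that $J$ has finite
  injective dimension over $R$. By \eqref{eq:adj}, the complex
  $\Hom_S(J,X')$ is acyclic.

  (b) Lemmas (\ref{lem:flat}) and (\ref{lem:faithful}), with $F=S$,
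  show that $X$ is acyclic. Let $E$ be an injective $R$-module. By
  faithful flatness $R\to S$ is injective with flat cokernel, so the
  map $E'\to E$ is surjective with injective kernel $\Hom_R(S/R,E)$.
  Hence it splits over $R$, and $\Hom_R(E,X)$ is a direct summand of
  the acyclic complex $\Hom_R(E',X)\cong\Hom_S(E',X')$.
\end{proof}

\section{Ascent and descent of Gorenstein dimensions}
\label{sec:transfer}

\begin{ipg}
  Let $M$ be an $R$-complex, $I$ any semi-injective resolution of $M$,
  and $n$ an integer. The Gorenstein injective dimension is determined
  by
  \begin{equation}
    \label{eq:gid}
    \Gid_R M\le n \iff
    \begin{cases}
      \HH^i(I)=0\text{ for all $i>n$, and}\\
      \Cy^n(I)\text{ is Gorenstein injective.}
    \end{cases}
  \end{equation}
  For the definition by Gorenstein injective resolutions, which is the
  one in \cite{CSW}, see \cite[thm.~3.3]{CFH}. For its extension to
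  unbounded complexes, see \cite[prop.~3.6]{CKL}.

  Write $X^{\ge n}$ for the subcomplex
  $0\to X^n\to X^{n+1}\to\cdots$ of a complex $X$. Then \eqref{eq:gid}
  can be restated as
  \begin{equation}
    \label{eq:tail}
    \Gid_R M\le n \iff
    I^{\ge n}=T^{\ge n}\text{ for some totally acyclic complex $T$.}
  \end{equation}
  The implication ``$\Leftarrow$'' is clear. For the other one, take a
  totally acyclic complex $V$ with $\Cy^n(V)=\Cy^n(I)$ and replace
  $V^{\ge n}$ by $I^{\ge n}$. Both are injective resolutions of
  $\Cy^n(I)$, so the homology of $\Hom_R(N,V)$ is unchanged for every
  module $N$.
\end{ipg}

We can now prove the injective half of Theorem~A.

\begin{thm}
  \label{thm:gid}
  Let $\varphi\colon R\to S$ be a ring homomorphism such that $S$ has
  finite flat dimension over $R$. Every $R$-complex $M$ satisfies
  \[
    \Gid_S\RHom_R(S,M)\le\Gid_R M,
  \]
  with equality if $\varphi$ is faithfully flat.
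\end{thm}

\begin{proof}[\bf Proof]
  Fix an integer $n$ and a semi-injective resolution $I$ of $M$. The
  $S$-complex $I'$ is semi-injective and represents $\RHom_R(S,M)$. If
  $I^{\ge n}=T^{\ge n}$ with $T$ totally acyclic, then
  $(I')^{\ge n}=(T')^{\ge n}$, and $T'$ is totally acyclic by
  Proposition~(\ref{prp:tac})(a). In view of \eqref{eq:tail}, this
  proves the inequality.

  Now let $\varphi$ be faithfully flat, and assume that
  $(I')^{\ge n}=U^{\ge n}$ for a totally acyclic $S$-complex $U$. We
  need a totally acyclic $R$-complex $T$ with $T^{\ge n}=I^{\ge n}$.
  Start from $I^{\ge n}$ and, for $i=n,n-1,\dots$ in turn, set
  \[
    T^{i-1}=\bigoplus_{\p\in\operatorname{Spec}R}\;
    \bigoplus_{f\colon\mathrm{E}(R/\p)\to\Cy^i(T)}\mathrm{E}(R/\p).
  \]
  Here $\mathrm{E}(R/\p)$ is the injective hull, and the differential
  is $f$ on the summand indexed by $f$. The injective $R$-modules are
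  exactly the direct sums of these hulls. Hence $T$ is a complex of
  injective modules, and for every injective $R$-module $E$ the complex
  $\Hom_R(E,T)$ has no homology in degrees $\le n$.

  As $\varphi$ is flat, injective $S$-modules are injective over $R$.
  By \eqref{eq:adj}, the complex $V=T'$ therefore has the following
  property, and so does $V=U$ by total acyclicity:
  \[
    \text{For $i\le n$, every map from an injective $S$-module to
      $\Cy^i(V)$ lifts to $V^{i-1}$.}
  \]
  Since $T'$ and $U$ coincide in degrees $\ge n$, the usual comparison
  of resolutions shows that they are homotopy equivalent. Indeed, the
  identity in degrees $\ge n$ extends to a morphism
  $\alpha\colon T'\to U$, where $\alpha^{i-1}$ is a lift of
  $\alpha^i\partial$, and likewise to $\beta\colon U\to T'$. If
  $\gamma$ is $1-\beta\alpha$ or $1-\alpha\beta$, then $\gamma$
  vanishes in degrees $\ge n$. One gets $\gamma=\partial h+h\partial$
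  by setting $h^i=0$ for $i\ge n$ and letting $h^i$ be a lift of
  $\gamma^i-h^{i+1}\partial$ for $i<n$.

  Thus $T'$ is totally acyclic, and so is $T$ by
  Proposition~(\ref{prp:tac})(b).
\end{proof}

The maps $T^{i-1}\to\Cy^i(T)$ above are the injective precovers of
Enochs~\cite{E}, and the use of iterated precovers to test Gorenstein
injectivity goes back to Enochs and Jenda~\cite{EJ}. What shortens the
proof is that $\Hom_R(S,-)$ carries the whole test complex over $R$ to
a test complex over $S$, before either is known to be acyclic.

\begin{ipg}
  Set $M^+=\Hom_{\mathbb{Z}}(M,\mathbb{Q}/\mathbb{Z})$. For a complex
  $M$ with bounded homology over a commutative noetherian ring $R$, one
  has
  \begin{equation}
    \label{eq:dual}
    \Gfd_R M=\Gid_R M^+ .
  \end{equation}
  This is \cite[thm.~(6.4.2)]{C} for the faithfully injective module
  $R^+$.
\end{ipg}

The flat half of Theorem~A is now immediate.

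\begin{cor}
  \label{cor:gfd}
  Let $\varphi\colon R\to S$ be a ring homomorphism such that $S$ has
  finite flat dimension over $R$. Every $R$-complex $M$ with bounded
  homology satisfies
  \[
    \Gfd_S(S\Ltp M)\le\Gfd_R M,
  \]
  with equality if $\varphi$ is faithfully flat.
\end{cor}

\begin{proof}[\bf Proof]
  The $S$-complex $S\Ltp M$ has bounded homology, and adjunction gives
  $(S\Ltp M)^+\simeq\RHom_R(S,M^+)$ over $S$. Apply
  Theorem~(\ref{thm:gid}) to $M^+$, and use \eqref{eq:dual} over both
  rings.
\end{proof}

\begin{rmk}
  The proof of Theorem~(\ref{thm:gid}) does not use that $S$ is
  noetherian or commutative; it applies to left modules over any
  $R$-algebra $S$. In that setting the equality is proved in
  \cite[thm.~1.2]{CKL} under two assumptions: that flat $R$-modules have
  finite projective dimension, and that $\HH^i(M)=0$ for $i\gg0$.
  Neither is needed. The problem of removing the second one is raised
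  in \cite[sec.~7]{CKL}.
\end{rmk}

\end{document}
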